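\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}\newcommand{\T}{\mathbb T}\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

\title{Uniqueness in the Calder\'on problem\\ for laterally periodic half-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study an inverse problem at fixed frequency for a half-space of dimension $n\ge3$. The medium is periodic parallel to the surface. It need not decay, stabilize or repeat with depth. This covers a grating on an unknown substrate and a semi-infinite crystal with arbitrary stacking. We show that the Dirichlet-to-Neumann map determines a bounded complex potential, and also a $W^{2,\infty}$ conductivity. An absorbing medium is already determined by $n+1$ suitable diffraction amplitudes, known for arbitrarily small sets of incident directions.
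\end{abstract}

\section{Introduction}

Many structures can be probed from one side only. In low energy electron diffraction one reflects electrons from a crystal in order to locate the atoms below its surface \cite{Pendry}. Optical gratings are inspected in a similar way, and in electrical prospecting one measures currents and voltages on the ground. In each case the unknown medium fills a half-space.

The basic mathematical question is whether such measurements determine the medium. For bounded bodies this is Calder\'on's problem \cite{Calderon}, which J.~Sylvester and G.~Uhlmann \cite{SU} solved in dimensions $n\ge3$. Their proof uses exponentially growing solutions. In a half-space these are not accessible from the measurements, unless the medium is known at infinity with great accuracy.

In this paper we remove all conditions at infinite depth, for media that are periodic along the surface. Consider
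\begin{equation}\label{eq1}
(-\Delta+q)U=0\quad\text{in }\R^n_+=\{(x,t):x\in\R^d,\ t>0\},\qquad n=d+1\ge3 .
\end{equation}
The frequency is fixed and included in $q\in L^\infty(\R^n_+,\C)$. We assume only that $q$ is periodic in $x$ with respect to a lattice $\Gamma\subset\R^d$. Our main result is that the Cauchy data on $\{t=0\}$ determine $q$.

If $q$ depends on $t$ alone, this is the theorem of Borg and Marchenko; see \cite{Simon,Bennewitz} for modern proofs. In the half-plane, K.~Astala, M.~Lassas and L.~P\"aiv\"arinta \cite{ALP} treated conductivities without conditions at infinity by conformal mapping. For $n\ge3$ that route is closed, since an inversion turns a bounded potential into one with a fourth order singularity on the boundary. The half-space theorems of M.~Lassas, M.~Cheney and G.~Uhlmann \cite{LCU} and of G.~Eskin and J.~Ralston \cite{ER}, and the slab theorem of X.~Li and G.~Uhlmann \cite{LU}, concern rapidly decaying or compactly supported perturbations of a known background.

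For periodic media, A.~Kirsch \cite{Kirsch} and J.~Yang and B.~Zhang \cite{YZ} proved uniqueness for layers of finite thickness in known surroundings, under structural restrictions such as dependence on a single coordinate. Impenetrable gratings are recovered from plane waves of one frequency in \cite{XHZZ}, and periodic potentials in cylinders of bounded cross-section in \cite{CKS}. In these works the unknown part of a period cell is bounded. We know of no earlier theorem for $n\ge3$ that allows a laterally varying medium to be unknown down to infinite depth, even if that medium is a perfect crystal.

Our starting point is the method by which V.~Hoang and M.~Radosz \cite{HR} excluded bound states for waveguides in two-dimensional crystals. They continue a problem on an unbounded cell from a real set of quasimomenta to large imaginary ones, where the estimate of L.~Thomas \cite{Thomas} applies. The continuation differs from the naive complexification by finitely many residues, which they control by following the Floquet exponents of the crystal. Our medium has no Floquet exponents in the direction of $t$. We show that the conclusion survives in a weaker form: \emph{equality of the data continues to large imaginary quasimomenta up to an error of finite rank}. This is enough for uniqueness.

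We do not treat $n=2$, or media without lateral periodicity, and we prove no stability estimate.

\section{Notation and preliminaries}

\subsection{Floquet-Bloch reduction}
Let $\Gamma^*=\{m:m\cdot\Gamma\subset2\pi\Z\}$, let $\T=\R^d/\Gamma$ carry its normalized measure, and put $Z=\T\times(0,\infty)$. For $m\in\Gamma^*$ let $e_m(x)=e^{im\cdot x}$, and let $\mathcal T$ be the linear span of these functions. We write $(u,v)=\int_Zuv$, without complex conjugation. For $k\in\C^d$,
\[
\Delta_k=(\nabla_x+ik)\cdot(\nabla_x+ik)+\partial_t^2 .
\]
The transpose of $\Delta_k$ is $\Delta_{-k}$. The Floquet-Bloch transform in $x$ is unitary and decomposes \eqref{eq1} into the equations $(-\Delta_k+q)u=0$ on $Z$, with $k\in\R^d/\Gamma^*$; see \cite{Kuchment}. If the Dirichlet problem for this equation is uniquely solvable in $H^1(Z)$, we put $\Lambda_q(k)f=-\partial_tu|_{t=0}$, where $u|_{t=0}=f$.

We use two maps on the whole boundary, both defined on Schwartz functions $F$. If the Dirichlet realization of $-\Delta+q$ in $L^2(\R^n_+)$ is boundedly invertible, then $\Lambda_qF=-\partial_tU|_{t=0}$, where $U\in H^2$ solves \eqref{eq1} with boundary value $F$. If $\gamma\in W^{2,\infty}(\R^n_+,\R)$ and $\inf\gamma>0$, then $\Lambda_\gamma F=-\gamma\partial_tU|_{t=0}$, where $\nabla\cdot\gamma\nabla U=0$, $\nabla U\in L^2$ and $U|_{t=0}=F$.

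We also use weak unique continuation: an $H^1_{\rm loc}$ solution of $\Delta u=Vu$ with bounded $V$ on a connected open set vanishes if it vanishes on an open subset \cite[Theorem 17.2.6]{Hormander}.

\subsection{Diffraction amplitudes}
Call $q$ \emph{absorbing} if $\Im q\le0$, and $\Im q\le-c<0$ for $t>t_0$ with some $c,t_0$. Fix $\lambda>0$ and extend $q$ by $-\lambda$ to $t<0$. For real $k$ let $\rho_m(k)=(|k+m|^2-\lambda)^{1/2}$, with values in $[0,\infty)\cup-i(0,\infty)$. For $|k|^2<\lambda$ there is a unique solution of $(-\Delta_k+q)u=0$ which lies in $H^1(Z)$ and has the form
\begin{equation}\label{ray}
u=e^{-\rho_0t}+\sum_{p\in\Gamma^*}r_p(k)\,e_p\,e^{\rho_pt}\qquad(t<0);
\end{equation}
see section \ref{secfar}. The number $r_p(k)$ is the amplitude of order $p$ produced by an incident plane wave. It is visible in the far field when $|k+p|^2<\lambda$.

\subsection{Singular values and harmonic measure}
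Let $s_1(A)\ge s_2(A)\ge\dots$ be the singular values of a bounded operator. The product $s_1(A)\cdots s_N(A)$ is the norm of the $N$-th exterior power of $A$. It is therefore submultiplicative, and it is the supremum of $|\det\langle Af_\alpha,g_\beta\rangle|$ over orthonormal $N$-tuples \cite[Chapter 1]{Trace}.

If $\Phi$ is holomorphic near a closed rectangle $\Omega$ and $z$ is an interior point, then
\begin{equation}\label{harm}
\log|\Phi(z)|\le\int_{\partial\Omega}\log|\Phi|\,d\omega_z ,
\end{equation}
where $\omega_z$ is harmonic measure \cite[Chapter 4]{Ransford}. On a closed boundary segment avoiding the corners, $\omega_z$ dominates a positive multiple of arc length, locally uniformly in $z$.

\section{Main result and general plan of the paper}

\subsection{The main result}

\begin{theorem}\label{main}
Let $n\ge3$, let $q_1,q_2\in L^\infty(Z)$, and let $\mathcal K\subset\R^d$ have positive Lebesgue measure. Suppose that for every $k\in\mathcal K$ there are a number $M$ and a subspace $\mathcal T_k\subset\mathcal T$ of finite codimension with the following property. For each $f\in\mathcal T_k$ there are $u_1,u_2\in H^2_{\rm loc}(\overline Z)$ with
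\begin{equation}\label{hyp}
(-\Delta_k+q_j)u_j=0,\quad e^{-Mt}u_j\in L^2(Z),\qquad u_1=u_2=f,\quad\partial_tu_1=\partial_tu_2\ \text{ on }t=0 .
\end{equation}
Then $q_1=q_2$.
\end{theorem}

\begin{remark}\rm
There is no spectral assumption and no radiation condition. In particular, the bounded outgoing solutions of a lossless medium are admitted. It is essential that $M$ does not depend on $f$. Without this, any two potentials depending only on $t$ would satisfy \eqref{hyp}, as one sees by solving an initial value problem for each Fourier mode.
\end{remark}

\begin{theorem}\label{calderon}
Let $n\ge3$. If $q_1,q_2$ are periodic in $x$, and $\Lambda_{q_1},\Lambda_{q_2}$ are defined and equal, then $q_1=q_2$. If $\gamma_1,\gamma_2\in W^{2,\infty}$ are conductivities periodic in $x$ and $\Lambda_{\gamma_1}=\Lambda_{\gamma_2}$, then $\gamma_1=\gamma_2$. The two period lattices need not be assumed equal.
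\end{theorem}

\begin{theorem}\label{far}
Let $n\ge3$ and let $q_1,q_2\in L^\infty(Z)$ be absorbing. Let $J\subset\Gamma^*$ be a set such that every element of $\Gamma^*$ is a sum of elements of $J$. Suppose that for each $p\in J\cup\{0\}$ the amplitudes $r_p$ of the two media agree on some nonempty open subset of $\{|k|^2<\lambda\}$. For $p\in J$ suppose also that they do not vanish identically there. Then $q_1=q_2$.
\end{theorem}

\begin{remark}\rm
One may take $J=\{b_1,\dots,b_d,-b_1-\dots-b_d\}$ for a basis of $\Gamma^*$. If $|p|<2\sqrt\lambda$ on $J$, then in three dimensions four far field amplitudes suffice. The nonvanishing condition cannot be dropped. If $q$ is $\frac12\Gamma$-periodic, then $r_p=0$ for all $p$ in this $J$, and all lateral translates of $q$ give the same data.
\end{remark}

The proof of theorem \ref{main} has three steps.
\begin{enumerate}
\item[\textbf{1.}] We restrict $k$ to a complex line with parameter $z$ and cut the potentials off at depth $L$. The difference of the two Dirichlet-to-Neumann maps becomes a meromorphic matrix $E^L(z)$. At real points of $\mathcal K$ it factors through the operators that transmit a source from depth $L$ to the surface.
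\item[\textbf{2.}] Removing the poles of $E^L$ costs a factor $e^{CL}$. Apart from a fixed number of directions, transmission is smaller than any prescribed $e^{-BL}$. By \eqref{harm}, the large minors of $E^L(z)$ therefore tend to zero as $L\to\infty$ when $|\Im z|$ is large.
\item[\textbf{3.}] As $\Im z\to\infty$, the entries of $E^\infty(z)$ approach Fourier-Laplace transforms of $q_1-q_2$. Bounded rank forces these to vanish. The lateral mean of $q_1-q_2$ needs a separate argument.
\end{enumerate}
Exterior powers and subharmonicity are borrowed from the theory of Lyapunov exponents \cite{Ruelle,CS}. The solutions in step 3 are periodic versions of those in \cite{SU}, related to H\"ahner's \cite{Haehner}. The passage from finite rank to zero has an analogue for Toeplitz operators \cite{Luecking}.

\subsection{Plan of the paper}
Sections \ref{secref}, \ref{seccont} and \ref{secas} carry out the three steps. Section \ref{secproof} completes the proofs of the theorems. Two technical constructions are given in the appendix.

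\section{Reformulation of the problem}\label{secref}
Until the end of section \ref{secas} we assume the hypothesis of theorem \ref{main} and put $h=q_1-q_2$.

\subsection{Choice of a complex line}
Fix a primitive vector $y\in\Gamma$ and let $\theta=y/|y|$. By Fubini's theorem, some line parallel to $\theta$ meets $\mathcal K$ in a set of positive length. Choose a density point $k_0$ of this set with $k_0\cdot y\notin2\pi\Z$. The numbers
\[
\mu_m=(m+k_0)\cdot\theta,\qquad m\in\Gamma^*,
\]
fill an arithmetic progression of step $2\pi/|y|$ which misses zero. Put $2\delta=\min|\mu_m|$ and $k(z)=k_0+z\theta$. By countable subadditivity there are $\kappa,M\in\N$ and a set
\[
I\subset[-\delta/2,\delta/2]\quad\text{of positive outer measure}
\]
such that for $z\in I$ the hypothesis holds at $k(z)$ with this $M$ and with codimension at most $\kappa$.

Let $\nu_m$ be the length of the component of $m+k_0$ orthogonal to $\theta$. For $|\Re z|<2\delta$ the number $\nu_m^2+(\mu_m+z)^2$ does not lie in $(-\infty,0]$. Let $\sigma_m(z)$ be its principal square root. From $2(\Re\sigma)^2=|\sigma^2|+\Re\sigma^2$ we get
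\begin{equation}\label{sigma}
\Re\sigma_m\ge|\mu_m+\Re z|\ge\delta,\qquad|\Im\sigma_m^2|\ge2\delta|\Im z|\qquad(|\Re z|\le\delta).
\end{equation}
Fourier series in $x$ and the sine transform in $t$ turn the Dirichlet realization of $-\Delta_{k(z)}$ into multiplication by $\eta^2+\sigma_m^2$, $\eta>0$. Hence it has a holomorphic inverse $G(z):L^2(Z)\to H^2\cap H^1_0(Z)$, and Thomas' estimate
\begin{equation}\label{thomas}
\|G(z)\|_{L^2\to L^2}\le(2\delta|\Im z|)^{-1}\qquad(|\Re z|\le\delta)
\end{equation}
holds. Put
\[
\tau_0=1+\delta^{-1}\max_j\|q_j\|_\infty,\qquad\Sigma_0=\{|\Re z|<\delta,\ |\Im z|>\tau_0\}.
\]
On $\overline\Sigma_0$ we have $\|q_j\|_\infty\|G\|\le\frac12$.

\subsection{The matrix $E^L(z)$}
For $L\in\N\cup\{\infty\}$ let $q_j^L=q_j\one_{t<L}$. Wherever $1+q_j^LG$ is invertible, set
\[
R_j^L=G(1+q_j^LG)^{-1},\qquad T_j^L=(1+q_j^LG)^{-1}q_j^L=q_j^L(1+Gq_j^L)^{-1}.
\]
Thus $R_j^L$ is the Dirichlet inverse of $-\Delta_{k(z)}+q_j^L$. With $\phi_m=e_me^{-\sigma_mt}$ and $\phi_m^*=e_{-m}e^{-\sigma_mt}$, define
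\[
E^L_{m'm}(z)=\bigl((T_1^L-T_2^L)\phi_m,\phi^*_{m'}\bigr).
\]
On $\Sigma_0$ these functions are holomorphic, and the Neumann series shows that $E^L_{m'm}\to E^\infty_{m'm}$ pointwise as $L\to\infty$.

Fix a smooth $\psi$ with $\psi(t)=1$ for $t\le\frac13$ and $\psi(t)=0$ for $t\ge\frac23$. Put $\psi_l=\psi(\cdot-l)$ and $Q_l=-\psi_l''-2\psi_l'\partial_t$, so that $Q_l=[-\partial_t^2,\psi_l]$. For finite $L$ the \emph{transmission operator} is
\[
S_j^L=\one_{t<1}\,R_j^L\,\one_{L-1<t<L}.
\]

\begin{lemma}\label{lemreal}
Let $z\in I$ and $2\le L<\infty$, and suppose that both operators $1+q_j^LG$ are invertible. Let $f=\sum f_me_m$, $u_1$ and $u_2$ be as in \eqref{hyp}. Then
\begin{equation}\label{real}
\sum_mE^L_{m'm}f_m=(S_1^L\varphi_1,\vartheta_{1,m'})-(S_2^L\varphi_2,\vartheta_{2,m'}),
\end{equation}
where $\varphi_j=Q_{L-1}u_j$ and $\vartheta_{j,m'}=(\Delta_{-k}-q_j)(\psi e_{-m'})$. Moreover, $\|\varphi_j\|=O(e^{ML})$ as $L\to\infty$.
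\end{lemma}

\begin{proof}
Let $\phi_f=\sum f_m\phi_m$. The function $\psi_{L-1}u_j$ has boundary value $f$ and solves $(-\Delta_k+q_j^L)(\psi_{L-1}u_j)=\varphi_j$. Hence
\begin{equation}\label{dec}
\psi_{L-1}u_j=\phi_f-GT_j^L\phi_f+R_j^L\varphi_j .
\end{equation}
Put $\ell(w)=\int_\T\partial_tw(x,0)e_{-m'}\,dx$. Green's formula gives $\ell(Gg)=(g,\phi^*_{m'})$. The function $w=R_j^L\varphi_j$ vanishes at $t=0$ and solves the homogeneous equation for $t<1$. So Green's formula also gives $\ell(w)=(w,\vartheta_{j,m'})$. Apply $\ell$ to \eqref{dec}, subtract the two cases, and use $\ell(u_1)=\ell(u_2)$. The bound on $\varphi_j$ follows from the interior gradient estimate.
\end{proof}

The next lemma is a form of Alessandrini's identity \cite{Al}.

\begin{lemma}\label{lemal}
Let $z\in\Sigma_0$ and suppose that all $N\times N$ minors of $E^\infty(z)$ vanish. If $V_\alpha,W_\beta\in L^2(Z)$, $1\le\alpha,\beta\le N$, are distributional solutions of $(-\Delta_{k(z)}+q_1)V=0$ and $(-\Delta_{-k(z)}+q_2)W=0$, then the matrix $(hV_\alpha,W_\beta)$ is singular.
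\end{lemma}

\begin{proof}
We have $T_1^\infty-T_2^\infty=(1+q_2G)^{-1}h(1+Gq_1)^{-1}$. Therefore
\[
E^\infty_{m'm}=\bigl(h(1+Gq_1)^{-1}\phi_m,\ (1+G^{\top}q_2)^{-1}\phi^*_{m'}\bigr).
\]
The function $(1+Gq_1)V_\alpha$ lies in $L^2$ and is annihilated by $\Delta_{k(z)}$. It is thus an orthogonal series in the $\phi_m$. Likewise $(1+G^\top q_2)W_\beta$ is a series in the $\phi^*_m$. The claim follows by multilinearity and continuity.
\end{proof}

\section{Analytic continuation}\label{seccont}

\subsection{Continuation up to finite rank}
Let $\Omega=\{|\Re z|\le\delta,\ |\Im z|\le\tau_0+2\}$.

\begin{lemma}\label{lemdet}
There is a constant $C_0$, and for $L\in\N$, $j=1,2$ there are functions $D_j^L$ holomorphic near $\Omega$, with the following properties.
\begin{enumerate}
\item[(i)] $1+q_j^LG$ is invertible where $D_j^L\ne0$, and $D_j^L(1+q_j^LG)^{-1}$ extends holomorphically to a neighborhood of $\Omega$.
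\item[(ii)] On $\Omega$, the quantities $|D_j^L|$, $\|D_j^LT_j^L\|$ and $\|D_j^LR_j^L\|$ are at most $e^{C_0L}$.
\item[(iii)] $|D_j^L|\ge e^{-C_0L}$ on $\Omega\cap\Sigma_0$.
\end{enumerate}
\end{lemma}
The proof is in appendix \ref{appdet}.

\begin{proposition}\label{proptrans}
For every $B>0$ there is an $N_B$ such that $s_{N_B}(D_j^LS_j^L(z))\le e^{-BL}$ for $j=1,2$, all $L\ge4$ and all $z\in[-\delta/2,\delta/2]$.
\end{proposition}

\begin{proof}
First let $z$ lie on the top side of $\Omega$. There $R=R_j^L$ maps $L^2$ to $H^2$ with a bound independent of $L$. If $\varphi$ is supported in $t\ge l+1$, then $\psi_lR\varphi=RQ_lR\varphi$. Since $\one_{t<1}\psi_1=\one_{t<1}$ and $Q_{l-1}\psi_l=Q_{l-1}$, iteration yields
\[
S_j^L=\one_{t<1}R\,(Q_1R)(Q_2R)\cdots(Q_{L-2}R)\,\one_{L-1<t<L}.
\]
Each $Q_lR$ maps $L^2(Z)$ into $H_0^1(\T\times(l,l+1))$ with a uniform bound. Hence $s_i(Q_lR)\le Ci^{-1/n}$. By submultiplicativity and lemma \ref{lemdet}(ii), there is a $C_1\ge C_0$ such that on the top side
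\[
s_1\cdots s_N(D_j^LS_j^L)\le e^{C_1LN}(N!)^{-L/2n}\qquad(N\ge1,\ L\ge4).
\]
On all of $\Omega$ the left side is at most $e^{C_1LN}$. The top side has harmonic measure at least some $\omega_1>0$ at all points of $[-\delta/2,\delta/2]$. Apply \eqref{harm} to $\det\langle D_j^LS_j^Lf_\alpha,g_\beta\rangle$ and take the supremum over orthonormal tuples. Using $s_N^N\le s_1\cdots s_N$ and $N!\ge(N/e)^N$, we obtain at these points
\[
s_N(D_j^LS_j^L)\le e^{C_1L}(N/e)^{-\omega_1L/2n}.
\]
It remains to take $N$ large.
\end{proof}

\begin{theorem}\label{rank}
There is an $N$ such that all $N\times N$ minors of $E^\infty(z)$ vanish for all $z\in\Sigma_0$.
\end{theorem}

\begin{proof}
We treat the upper component of $\Sigma_0$. The lower one is handled in the same way. Let $\Omega_+=\Omega\cap\{\Im z\ge0\}$, and fix a closed disc $\mathcal D$ in the interior of $\Omega_+\cap\Sigma_0$. There is an $\omega_2>0$ such that every Borel subset of $\partial\Omega_+$ containing $I$ has harmonic measure at least $\omega_2$ at all points of $\mathcal D$. Choose $B>3C_0+M$ so large that
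\begin{equation}\label{B}
2C_0+\tfrac12\omega_2(3C_0+M-B)<-2C_0,
\end{equation}
and put $N=2(\kappa+2N_B)$.

Fix distinct $m_1,\dots,m_N$ and distinct $m_1',\dots,m_N'$ in $\Gamma^*$, and set
\[
\mathcal E^L(z)=D_1^LD_2^L\,\bigl(E^L_{m'_\beta m_\alpha}\bigr)_{\beta,\alpha},\qquad g(z)=\limsup_{L\to\infty}\frac1{LN}\log|\det\mathcal E^L(z)| .
\]
By lemma \ref{lemdet}, $\mathcal E^L$ is holomorphic near $\Omega$ and $\|\mathcal E^L\|=O(e^{2C_0L})$ uniformly on $\Omega$. So $g\le2C_0$.

Let $z\in I$ lie outside the countable set of zeros of all the $D_j^L$. The space $\mathcal T_{k(z)}\cap\operatorname{span}\{e_{m_\alpha}\}$ has dimension at least $N-\kappa$. Using a basis, choose $u_1,u_2$ in \eqref{hyp} to depend linearly on $f$ in this space. By proposition \ref{proptrans}, $D_j^LS_j^L$ is within $e^{-BL}$ of an operator $F_j$ of rank less than $N_B$. The conditions $F_1\varphi_1=F_2\varphi_2=0$ leave a subspace of dimension at least $N/2$. On this subspace \eqref{real} gives
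\[
\|\mathcal E^Lf\|\le C'e^{(C_0+M-B)L}\|f\|,
\]
with $C'$ independent of $L$. At least $N/2$ singular values of $\mathcal E^L(z)$ obey this bound, and the others are $O(e^{2C_0L})$. Thus $g(z)\le\frac12(3C_0+M-B)$.

Now apply \eqref{harm} to $\det\mathcal E^L$ on $\Omega_+$, and use Fatou's lemma for functions bounded above. With \eqref{B} we find $g<-2C_0$ on $\mathcal D$. By lemma \ref{lemdet}(iii), $\det(E^L_{m'_\beta m_\alpha})\to0$ on $\mathcal D$. So the corresponding minor of $E^\infty$ vanishes on $\mathcal D$, and by analyticity on the whole component.
\end{proof}

\subsection{Discussion of the continuation}
The following comments are informal and are not used later. The real set $I$ and the region $\Sigma_0$ may be separated by points where the problem on $Z$ is not Fredholm. For a crystal these are the points where a Floquet exponent crosses the real axis. Each crossing contributes a residue of finite rank, as in \cite{HR}.

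For a general medium, the cut-off replaces these points by $O(L)$ poles. We make no attempt to locate them. They cost a factor $e^{CL}$ in each row of a minor, with $C$ independent of its size $N$. Transmission gains a factor $N^{-cL}$ in each row. For large $N$ the gain prevails, however small the harmonic measure of $I$ may be.

\section{Asymptotic behavior as $|\Im z|\to\infty$}\label{secas}
From now on $z=i\tau$ with $|\tau|>\tau_0$, and $N$ is the number from theorem \ref{rank}. The set $\Gamma^*\cap\theta^\perp$ is a lattice of full rank in $\theta^\perp$. Since $d\ge2$, we can fix a vector $b\ne0$ in it. This is the only point in the proof of theorem \ref{main} where $n\ge3$ is needed.

\subsection{The nonzero lateral frequencies}
Let $h_p(t)=\int_\T h\,e_{-p}\,dx$, and let $\widehat h_p(s)=\int_0^\infty h_p(t)e^{-st}dt$ for $\Re s>0$.

\begin{proposition}\label{propmodes}
If $p\in\Gamma^*$ and $p\cdot\theta<0$, then $h_p=0$.
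\end{proposition}

\begin{proof}
By \eqref{thomas}, $\|T_j^\infty-q_j\|=O(1/\tau)$, and by \eqref{sigma}, $\|\phi_m\|^2\le1/2\delta$. Hence, uniformly in $m$ and $m'$,
\begin{equation}\label{born}
E^\infty_{m'm}=\widehat h_{m'-m}(\sigma_m+\sigma_{m'})+O(1/\tau).
\end{equation}
The first term is bounded by $\epsilon(m'-m)$, where $\epsilon(p')=\int_0^\infty|h_{p'}|e^{-2\delta t}dt$. By dominated convergence, $\epsilon(p')\to0$ as $|p'|\to\infty$.

Choose $m$ with $0<\mu_m<2\pi/|y|$. Then $\mu_{m+p}<0$. Fix $v\in(0,1)$ and $K\in\N$, and for integers $l\to\infty$ put
\[
\tau=l|b|/v,\qquad m_\alpha=m+(l+\alpha K)b,\qquad m'_\alpha=m_\alpha+p\qquad(1\le\alpha\le N).
\]
Both $\sigma_{m_\alpha}^2$ and $\sigma_{m'_\alpha}^2$ equal $-(1-v^2)\tau^2+O(\tau)$. Their imaginary parts are $2\tau\mu_m>0$ and $2\tau\mu_{m+p}<0$. Therefore $\sigma_{m_\alpha}-\sigma_{m'_\alpha}=2i\tau\sqrt{1-v^2}+O(1)$. Moreover,
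\[
\sigma_{m_\alpha}^2-\sigma_{m'_\alpha}^2=-2\tau\bigl(v\,p\cdot b/|b|+i\,p\cdot\theta\bigr)+O(1).
\]
Dividing, we obtain
\[
\sigma_{m_\alpha}+\sigma_{m'_\alpha}\longrightarrow s(v):=\frac{-p\cdot\theta+iv\,p\cdot b/|b|}{\sqrt{1-v^2}} .
\]
The matrix $(E^\infty_{m'_\beta m_\alpha})$ is singular, so it is not strictly diagonally dominant. By \eqref{born} this gives, in the limit,
\[
|\widehat h_p(s(v))|\le N\max_{0<|a|<N}\epsilon(p+aKb).
\]
Let $K\to\infty$. Then $\widehat h_p$ vanishes on the nonconstant curve $v\mapsto s(v)$ in the right half-plane. Hence $\widehat h_p\equiv0$ and $h_p=0$.
\end{proof}

\subsection{The lateral mean}
The argument above cannot reach $p=0$, because $|\sigma_m|\to\infty$ as $\tau\to\infty$. We adapt instead the idea of the local Borg-Marchenko theorem \cite{Simon,Bennewitz}.

Fix $L\in\N$. Let $\mu$ be a large positive member of the progression $\{\mu_m\}$. It is attained at some $m$ with $\nu_m$ bounded independently of $\mu$. Put
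\[
m_\alpha=m+\alpha b\quad(1\le\alpha\le N),\qquad\zeta=\mu+i\tau .
\]
In this subsection, constants may depend on $L$ and $N$, but not on $\mu$ or $\tau$.

\begin{lemma}\label{lemloc}
For large $\mu$ and all $|\tau|>\tau_0$ there are solutions $V_\alpha,W_\beta$ as in lemma \ref{lemal}, and functions $v_\alpha,w_\beta$ on $\T\times(0,L)$, extended by zero, such that
\[
\|V_\alpha-v_\alpha\|+\|W_\beta-w_\beta\|\le C\mu e^{-\mu L},\qquad\|v_\alpha\|+\|w_\beta\|\le C .
\]
The functions $P_{\alpha\beta}(t)=\int_\T v_\alpha w_\beta\,dx$ are absolutely continuous on $[0,L]$ and satisfy there
\[
P_{\alpha\beta}=O(e^{-2\mu t}),\qquad P'_{\alpha\beta}=-2\zeta e^{-2\zeta t}\delta_{\alpha\beta}+O(e^{-2\mu t}).
\]
\end{lemma}
The proof is in appendix \ref{apploc}.

\begin{proposition}\label{propmean}
If $h$ depends only on $t$, then $h=0$.
\end{proposition}

\begin{proof}
Put
\[
H(t)=\int_0^th,\qquad\widehat H(s)=\int_0^LHe^{-st}dt,\qquad Y_\mu=\|He^{-2\mu t}\|_{L^2(0,L)} .
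\]
Lemma \ref{lemloc} and an integration by parts give
\[
(hV_\alpha,W_\beta)=\int_0^LhP_{\alpha\beta}\,dt+O(\mu e^{-\mu L})=2\zeta\widehat H(2\zeta)\delta_{\alpha\beta}+O(Y_\mu+\mu e^{-\mu L}).
\]
This matrix is singular by lemma \ref{lemal}. Hence
\begin{equation}\label{line}
|\widehat H(2\mu+2i\tau)|\le\frac{C}{|\mu+i\tau|}\,(Y_\mu+\mu e^{-\mu L})\qquad(|\tau|>\tau_0).
\end{equation}
On $L^2(0,L)$, the map that restricts the Fourier transform to a bounded interval is compact. A nonzero function cannot have bounded support together with its Fourier transform. So, with unitary normalization, this map has norm less than one. Plancherel's theorem and \eqref{line} now yield
\[
Y_\mu^2\le C\int_{|\tau|>\tau_0}|\widehat H(2\mu+2i\tau)|^2d\tau\le\frac C\mu\,(Y_\mu+\mu e^{-\mu L})^2 .
\]
For large $\mu$ it follows that $Y_\mu\le C\mu e^{-\mu L}$. If $t_1<L/2$, then $\|H\|_{L^2(0,t_1)}\le e^{2\mu t_1}Y_\mu\to0$ as $\mu\to\infty$. Since $L$ is arbitrary, $H=0$.
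\end{proof}

\section{Proof of the main theorems}\label{secproof}

\subsection{Proof of theorem \ref{main}}
For each $p\in\Gamma^*\setminus\{0\}$ there is a primitive $y\in\Gamma$ with $p\cdot y<0$. Proposition \ref{propmodes}, applied with this $y$, gives $h_p=0$. So $h$ depends only on $t$, and proposition \ref{propmean} gives $h=0$. \qed

\subsection{Proof of theorem \ref{calderon}}
Assume first that there is a common lattice $\Gamma$. Let $\mathcal K$ be a small closed ball disjoint from $\Gamma^*$. For almost all $k\in\mathcal K$ the Dirichlet problems on $Z$ are uniquely solvable, with uniform bounds. For potentials this follows by decomposing the bounded inverse. For conductivities it follows from coercivity.

Let $u_m(k)$ be the solution with boundary value $e_m$, and let $\chi$ be smooth and supported in $\mathcal K$. Then $\int\chi(k)e^{ik\cdot x}u_m(k)\,dk$ lies in $H^1(\R^n_+)$ and is the solution with Schwartz boundary value $\int\chi(k)e^{i(k+m)\cdot x}dk$. By unitarity of the Floquet-Bloch transform, the two Dirichlet-to-Neumann maps on $\T$ agree for almost all $k\in\mathcal K$. For potentials, theorem \ref{main} applies with $M=0$.

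For conductivities we use the reduction of \cite{SU}. Put $a=\sqrt\gamma$ and $q=\Delta a/a$, and let $a_0,a_1$ be the values of $a,\partial_ta$ at $t=0$. Substituting $v=au$ gives
\[
\Lambda_\gamma(k)f=a_0\Lambda_q(k)(a_0f)+a_0a_1f .
\]
As in the proof of lemma \ref{lemreal}, $\Lambda_q(k)=|{-i\nabla_x}+k|+K$, where $K$ has matrix elements $(T\phi_m,\phi^*_{m'})$. Here $\sigma_m=|m+k|$, and $T=q(1+Gq)^{-1}$ is bounded. The $\phi_m$ are orthogonal and $\|\phi_m\|\to0$, so $K$ is compact on $L^2(\T)$. Consequently, in $L^2(\T)$ as $|m|\to\infty$,
\[
|m|^{-1}e_{-m}\Lambda_\gamma(k)e_m\to a_0^2,\qquad e_{-m}\bigl(\Lambda_\gamma(k)e_m-a_0|{-i\nabla_x}+k|(a_0e_m)\bigr)\to a_0a_1 .
\]
Thus $a_0$, $a_1$ and $\Lambda_q(k)$ are the same for both media, and theorem \ref{main} gives $q_1=q_2$. The difference $\sqrt{\gamma_1}-\sqrt{\gamma_2}$ solves $\Delta w=q_1w$ with zero Cauchy data. It vanishes by unique continuation.

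Finally, let the lattices be $\Gamma_1$ and $\Gamma_2$. The common boundary map commutes with translation by any $y\in\Gamma_2$. So the first medium and its translate by $y$ are both $\Gamma_1$-periodic and have the same data. They are equal by the case already proved. Hence $\Gamma_2$ is a common lattice. \qed

\subsection{Proof of theorem \ref{far}}\label{secfar}
Let $q$ be absorbing and $k$ real. On $H^1(Z)$ consider the form
\[
\mathfrak a[u]=\|(\nabla_x+ik)u\|^2+\|\partial_tu\|^2+\int_Zq|u|^2+\sum_m\rho_m|u_m(0)|^2 ,
\]
where $u_m$ are the lateral Fourier coefficients. For large $C$, $\Re\mathfrak a-C\Im\mathfrak a$ is coercive up to a compact term. If $\mathfrak a[u]=0$, then $u=0$ for $t>t_0$. So the associated operator is injective by unique continuation, and therefore invertible. The same holds on $H^1_0(Z)$.

It follows that $\Lambda_q(k):H^{1/2}(\T)\to H^{-1/2}(\T)$ is defined and real analytic on $\R^d$, and that
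\[
A(k)=(\Lambda_q(k)+\rho(k))^{-1},\qquad\rho=\operatorname{diag}(\rho_m),
\]
exists for all real $k$. Matching \eqref{ray} at $t=0$ gives $r_p=2\rho_0A_{p0}-\delta_{p0}$. Multiplication by $e_l$ shows that
\begin{equation}\label{cov}
A_{pl}(k)=A_{p-l,0}(k+l).
\end{equation}

\emph{Continuation across the branch points.} The matrix $A$ is real analytic off the spheres $|k+l|^2=\lambda$, $l\in\Gamma^*$. Let $k^*$ lie on the sphere with index $l$ and on no other. Replace $\rho_l$ by an independent variable $w$. This gives a function $A(k,w)$ holomorphic near $(k^*,0)$.

The set $\mathcal M=\{w^2=(k+l)\cdot(k+l)-\lambda\}$ is locally a connected complex manifold. As coordinates we may use $w$ and $d-1$ components of $k$. The two real sides of the sphere correspond to $w>0$ and to $iw>0$, with the other coordinates real. So a holomorphic function that vanishes on one side vanishes on $\mathcal M$.

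The pairwise intersections of the spheres have codimension at least two and do not disconnect $\R^d$. Therefore:

\smallskip\noindent
$(*)$ \emph{If a polynomial in the entries of the two matrices $A^{(1)},A^{(2)}$ vanishes on a nonempty open subset of $\R^d$, then it vanishes on $\R^d$ and on each $\mathcal M$.}
\smallskip

\emph{Recovery of the remaining orders.} The manifold $\mathcal M$ is invariant under $w\mapsto-w$. Suppressing $k$, the resolvent identity reads $A_{p0}(-w)-A_{p0}(w)=2wA_{pl}(w)A_{l0}(-w)$. Its case $p=l$ expresses $A_{l0}(-w)$ through $A_{l0}(w)$, and we obtain
\begin{equation}\label{flip}
2wA_{pl}(w)A_{l0}(w)=\bigl(1-2wA_{ll}(w)\bigr)\bigl(A_{p0}(-w)-A_{p0}(w)\bigr).
\end{equation}
Let $\mathcal A$ be the set of $p$ with $A^{(1)}_{p0}\equiv A^{(2)}_{p0}$. By $(*)$ it contains $J\cup\{0\}$. Take $p\in\mathcal A$ and $l\in J$. By \eqref{cov} and $(*)$, the right side of \eqref{flip} is the same for both media. Hence so is $A_{pl}A_{l0}$, first near $k^*$ and then everywhere.

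The common factor $A_{l0}$ is nonzero on some open set. There $A^{(1)}_{pl}=A^{(2)}_{pl}$, so $(*)$ and \eqref{cov} give $p-l\in\mathcal A$. By the assumption on $J$, $\mathcal A=\Gamma^*$. Thus $A^{(1)}=A^{(2)}$, and $\Lambda_{q_1}(k)=\Lambda_{q_2}(k)$ for all real $k$. Theorem \ref{main} completes the proof. \qed

\appendix
\section{Proof of lemma \ref{lemdet}}\label{appdet}
Write $q=q_j$. Divide $\T\times(0,1)$ into congruent parallelepipeds of diameter at most $\varepsilon$, and repeat this partition up to depth $L$. Let $\Pi$ be the orthogonal projection onto the functions that are constant on each piece and zero for $t>L$. Its rank is $r=C_\varepsilon L$.

Near $\Omega$, the operator $G$ is uniformly bounded from $L^2$ to $H^1$. By Poincar\'e's inequality we can fix $\varepsilon$, independently of $L$, so that $K=q(\one_{t<L}-\Pi)G$ has norm at most $\frac12$ there. Then
\[
1+q^LG=(1+K)(1+XY),\qquad X=(1+K)^{-1}q|_{\operatorname{ran}\Pi},\quad Y=\Pi G .
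\]
The operators $X$ and $Y$ are holomorphic and bounded independently of $L$. Define $D^L=\det(1+YX)$, a determinant of size $r$. We have
\[
D^L(1+XY)^{-1}=D^L-X\operatorname{adj}(1+YX)\,Y .
\]
For any $r\times r$ matrix, $|\det\mathsf M|\le\|\mathsf M\|^r$ and $\|\operatorname{adj}\mathsf M\|\le\|\mathsf M\|^{r-1}$. This proves (i) and (ii).

On $\Omega\cap\Sigma_0$ the operator $(1+XY)^{-1}=(1+q^LG)^{-1}(1+K)$ has norm at most $3$. The nonzero eigenvalues of $XY$ and $YX$ coincide. So all eigenvalues of $1+YX$ have modulus at least $\frac13$, and $|D^L|\ge3^{-r}$. This proves (iii). \qed

\section{Proof of lemma \ref{lemloc}}\label{apploc}
We work on $\T\times(0,L+1)$ with the norm $\|u\|_\mu=\sup_te^{\mu t}\|u(\cdot,t)\|_{L^2(\T)}$. Define a right inverse $\mathcal G$ of $-\Delta_{k(i\tau)}$ mode by mode. On the mode $e_{m'}$, with $\sigma=\sigma_{m'}$, it has the kernel
\[
g(t,s)=\frac{e^{-\sigma|t-s|}}{2\sigma}\ \text{ if }\Re\sigma\ge\mu,\qquad g(t,s)=-\frac{\sinh\sigma(s-t)}{\sigma}\,\one_{s>t}\ \text{ if }\Re\sigma<\mu .
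\]
In both cases
\begin{equation}\label{ker}
e^{\mu(t-s)}|g|\le\frac2{\max(\mu,|\sigma|)},\qquad e^{\mu(t-s)}|\partial_tg|\le1 .
\end{equation}
This is immediate unless $|\sigma|<\mu/2$. In that case use $|\sigma^{-1}\sinh\sigma\xi|\le\xi e^{\mu\xi/2}$ for $\xi>0$. By Minkowski's inequality,
\[
\|\mathcal Gf\|_\mu\le C\mu^{-1}\|f\|_\mu,\qquad\|\partial_t\mathcal Gf\|_\mu\le C\|f\|_\mu .
\]

The numbers $\sigma_{m_\alpha}$ and $\zeta$ lie in the same quadrant, and $\sigma_{m_\alpha}^2-\zeta^2=\nu_{m_\alpha}^2$ is bounded. Hence $\sigma_{m_\alpha}=\zeta+O(1/|\zeta|)$. Also $\|\phi_{m_\alpha}\|_\mu\le1$ by \eqref{sigma}. For large $\mu$ the Neumann series defines a solution
\[
v_\alpha=(1+\mathcal Gq_1)^{-1}\phi_{m_\alpha}=\phi_{m_\alpha}+\xi_\alpha,\qquad\|\xi_\alpha\|_\mu+\|\partial_t\xi_\alpha\|_\mu\le C .
\]
By \eqref{ker}, the coefficients of $\xi_\alpha=-\mathcal Gq_1v_\alpha$ at the $N$ modes $e_{m_\beta}$ are $O(|\zeta|^{-1}e^{-\mu t})$. The same construction for $-k$ and $q_2$ gives $w_\beta=\phi^*_{m_\beta}+\xi^*_\beta$, with the corresponding bounds.

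Clearly $P_{\alpha\beta}=O(e^{-2\mu t})$. In $P'_{\alpha\beta}$, the product of the leading terms contributes
\[
-2\sigma_{m_\alpha}e^{-2\sigma_{m_\alpha}t}\delta_{\alpha\beta}=-2\zeta e^{-2\zeta t}\delta_{\alpha\beta}+O(e^{-2\mu t}).
\]
The terms $\int_\T\partial_t\phi_{m_\alpha}\,\xi^*_\beta$ and $\int_\T\xi_\alpha\,\partial_t\phi^*_{m_\beta}$ each involve one of the small coefficients, so they are $O(e^{-2\mu t})$. The remaining terms contain $\partial_t\xi_\alpha$ or $\partial_t\xi_\beta^*$ and obey the same bound.

Finally, put $V_\alpha=\psi_Lv_\alpha-R_1^\infty Q_Lv_\alpha$. This is an $L^2$ solution on all of $Z$. We have
\[
\|Q_Lv_\alpha\|\le C|\zeta|e^{-\mu L},\qquad\|R_1^\infty\|\le(\delta|\tau|)^{-1},\qquad|\zeta|\le(\mu+1)|\tau| .
\]
Hence $\|V_\alpha-\one_{t<L}v_\alpha\|\le C\mu e^{-\mu L}$. Define $W_\beta$ in the same way, and restrict $v_\alpha,w_\beta$ to $t<L$. \qed

\end{document}
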